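# Sequential testing for the multidimensional Hardy operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-weight $L^p\to L^q$ inequality for the rectangular Hardy operator in $n$ variables, with no product assumption on the weights. In the plane we give an explicit integral criterion for $q<p$, the range left open by Sawyer's 1985 theorem. We show that Sawyer's theorem does not extend to $n\ge3$: for $q\le p$, even testing the operator and its adjoint on all Borel sets is insufficient. Altogether, sequential testing on orthants characterizes the strong type exactly when $n\le2$ or $p<q$, and the weak type exactly when $n\le3$ or $p<q$.

## 1. Introduction

Order $\mathbb R^n$ coordinatewise and put
$$D(z)=\{x:x\le z\},\qquad U(z)=\{y:y\ge z\},\qquad I\mu(z)=\mu(D(z)),\qquad I^*\nu(z)=\nu(U(z)).$$
Throughout, $1<p,q<\infty$ and $1/r=\max(1/q-1/p,\,0)$. Implied constants depend only on $p,q,n$. Let $\sigma,\omega$ be Borel measures for which
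$$S=I\sigma\quad\text{and}\quad W=I^*\omega$$
are finite everywhere. Let $\mathcal N$ be the least constant in
$$\|I(f\sigma)\|_{L^q(\omega)}\le \mathcal N\|f\|_{L^p(\sigma)}.$$
With $d\sigma=w_0^{1-p'}dx$, $d\omega=w_1\,dx$ and logarithmic coordinates, this is the classical inequality
$$\Big\|\int_0^{y_1}\!\!\cdots\int_0^{y_n}h\Big\|_{L^q(w_1)}\le\mathcal N\|h\|_{L^p(w_0)}\quad\text{on }(0,\infty)^n .$$
For positive weights, finiteness of $S$ and $W$ is necessary for it.

### Previous results

For $n=1$ the problem was solved by Muckenhoupt, Bradley and others for $p\le q$, and by Maz'ya and Rosin for $q<p$; see [Ma, §1.3]. For $n=2$ and $p\le q$, Sawyer [S2] proved that $\mathcal N$ is comparable to the sum of
$$A=\sup_z S(z)^{1/p'}W(z)^{1/q},\qquad \sup_z\frac{\|1_{D(z)}S\|_{L^q(\omega)}}{S(z)^{1/p}},\qquad \sup_z\frac{\|1_{U(z)}W\|_{L^{p'}(\sigma)}}{W(z)^{1/q'}}.$$
Stepanov and Ushakova [SU1] showed that $A$ alone suffices when $n=2$ and $p<q$. For $n=2$ and $q<p$, their work [SU1, SU2] gives necessary conditions, sufficient conditions, and criteria under extra hypotheses on the weights. For $n\ge3$, criteria are known when one weight is a product; see [SU1, §4].

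Carleson embeddings on products of $d$ trees are special cases with $n=2d$. For $p=q=2$ and product coefficients, they were recently characterized for every $d$ [PP]. For general coefficients, counterexamples to one-sided testing are known when $d=2$ [C, MPV].

To our knowledge, two basic questions have remained open.

1. What is the criterion for general weights in the plane when $q<p$?
2. Does Sawyer's testing theorem extend to three variables?

We answer both.

### Results

Hänninen, Hytönen and Li [HHL] treated positive dyadic operators for $q<p$ by *sequential testing*: the supremum of the testing ratios is replaced by their $\ell^r$ norm over a family of cubes. They also related this condition to Wolff potentials. A one-dimensional precursor appears in [S1].

We adapt this idea to orthants, replacing sparseness of the family by disjointness on the target side. Define
$$\mathfrak T=\sup\Big\|\Big\{\frac{\|1_{G_j}I(1_{D_j}\sigma)\|_{L^q(\omega)}}{\sigma(D_j)^{1/p}}\Big\}_j\Big\|_{\ell^r}.$$
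The supremum is over finite families of orthants $D_j=D(z_j)$ and pairwise disjoint Borel sets $G_j$, with $0/0=0$. For $p\le q$ this is the ordinary testing constant over single orthants. By Hölder's inequality and its converse, $\mathfrak T$ is the least constant in
$$\Big\|\sup_j a_jI(1_{D_j}\sigma)\Big\|_{L^q(\omega)}\le\mathfrak T\Big(\sum_ja_j^p\sigma(D_j)\Big)^{1/p},\qquad a_j\ge0.\tag{1}$$
This extends to countable families by monotone convergence. Taking $f=\sup_ja_j1_{D_j}$ shows that $\mathfrak T\le\mathcal N$.

Define $\mathfrak T^*\le\mathcal N$ by replacing $(I,D,\sigma,\omega,p,q)$ with $(I^*,U,\omega,\sigma,q',p')$. Each of Sawyer's three constants is at most $\mathfrak T+\mathfrak T^*$.

For $n=2$ and $x\le y$, write
$$t=t(x,y)=(x_1,y_2).$$
For $q<p$, define two Wolff-type potentials and one number:
$$V(x)=\int_{U(x)}S(t)^{q-1}\,1_{\{S(t)\ge2S(x)\}}\,d\omega(y),\qquad V^*(y)=\int_{D(y)}W(t)^{p'-1}\,1_{\{W(t)\ge2W(y)\}}\,d\sigma(x),$$
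$$B=\Big(\iint_{x\le y}S(t)^{r/q'}W(t)^{r/p}\,d\sigma(x)\,d\omega(y)\Big)^{1/r}.$$

**Theorem 1.** *Let $n=2$ and $q\le p$. Then $\mathcal N\approx\mathfrak T+\mathfrak T^*$. If $q<p$, then also*
$$\mathcal N\approx B+\|V\|_{L^{r/q}(\sigma)}^{1/q}+\|V^*\|_{L^{r/p'}(\omega)}^{1/p'},\tag{2}$$
*and none of the three terms can be omitted.*

Up to a constant factor and an interchange of coordinates, $B$ is the necessary functional of [SU1]. The bound $\mathcal N\lesssim B$, asserted in a preprint version of that paper, fails in general (§3.5).

Let $\mathfrak S\ge\mathfrak T$ and $\mathfrak S^*\ge\mathfrak T^*$ be the sequential testing constants with arbitrary Borel sets in place of orthants.

**Theorem 2.** *Let $n\ge3$ and $q\le p$. There are $\sigma,\omega$ with strictly positive densities such that $\mathfrak S+\mathfrak S^*<\infty$ and $\mathcal N=\infty$.*

The weak type survives for one more dimension. Let $\mathcal N_w$ be the norm of $I(\cdot\,\sigma):L^p(\sigma)\to L^{q,\infty}(\omega)$. Let $\mathfrak T_w^*$ be the least constant such that
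$$\Big\|\sup_jI^*(1_{U_j}\omega)\Big\|_{L^{p'}(\sigma)}\le\mathfrak T^*_w\Big(\sum_j\omega(U_j)\Big)^{1/q'}$$
for all finite families $U_j=U(z_j)$. For $p\le q$, single orthants suffice and $\mathfrak T_w^*=\mathfrak T^*$.

**Theorem 3.** *If $n\le3$, then $\mathcal N_w\approx\mathfrak T^*_w$ for all $p,q$. This equivalence fails if $n\ge4$ and $q\le p$.*

**Theorem 4.** *If $p<q$, then $\mathcal N\approx A$ in every dimension.*

Note that $A\le\mathfrak T$ and $A\le\mathfrak T_w^*$, and that $n=1$ embeds in $n=2$ along the diagonal. Hence:

> $\mathcal N\approx\mathfrak T+\mathfrak T^*$ for all pairs of measures if and only if $n\le2$ or $p<q$.
>
> $\mathcal N_w\approx\mathfrak T^*_w$ for all pairs of measures if and only if $n\le3$ or $p<q$.

The main new results are Theorem 1 for $q<p$, Theorem 2, and Theorem 3 for $n=3$. Theorem 4 is a short application of the Christ–Kiselev argument [CK] that seems not to have been recorded for $n\ge3$. We do not give a substitute strong-type criterion for $n\ge3$, $q\le p$. Theorem 2 shows that testing on indicators cannot provide one.

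The dyadic proof in [HHL] uses stopping cubes, which are not available for orthants. We replace them by a random covering of the level sets of an extremal function. The covering is in the spirit of Sawyer's staircases [S2] and of shallow cuttings in computational geometry. The use of extremal pairs is familiar from the converse of Schur's test.

## 2. Two lemmas

Both lemmas also hold with the order reversed.

**Lemma 5.** *Let $m$ be a finite measure on $\mathbb R$ and $F(s)=m((-\infty,s])$. For $\varepsilon,\gamma>0$,*
$$m\{F\le\varepsilon\}\le\varepsilon,\qquad \int_{(-\infty,s]}F^\gamma\,dm\ge\frac{F(s)^{\gamma+1}}{\gamma+1}.$$

*Proof.* The set $\{F\le\varepsilon\}$ is an increasing union of half-lines of measure at most $\varepsilon$. Consequently the integral is at least $\int_0^{F(s)}\gamma\varepsilon^{\gamma-1}(F(s)-\varepsilon)\,d\varepsilon$. ∎

**Lemma 6.** *Let $n\le3$, let $\mu$ be a finite measure, $u=I\mu$, and $\lambda>0$.*

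*(a) There are partially defined Borel maps $\pi_1,\dots,\pi_n$ with $\pi_ix\ge x$ and $u(\pi_ix)\ge\lambda$, such that*
$$\sum_i\mu\{x:\pi_ix\le y\}\ge u(y)-6\lambda\quad\text{for all }y.$$

*(b) There is a random finite set $\mathcal P$ such that each $y$ with $u(y)\ge7\lambda$ lies in $\bigcup_{z\in\mathcal P}U(z)$ with probability at least $1/2$, and*
$$\mathbb E\sum_{z\in\mathcal P}W(z)\le\frac3\lambda\int_{\{u\ge\lambda\}}u\,d\omega.$$

*Proof.* (a) Let $x[i,s]$ denote $x$ with its $i$th coordinate replaced by $s$. Put $\pi_ix=x[i,s]$ for the least $s\ge x_i$ with $u(x[i,s])\ge\lambda$, if there is such an $s$. The least value exists by right continuity of $u$. The map is Borel because $(\pi_ix)_i\le s$ exactly when $x_i\le s$ and $u(x[i,s])\ge\lambda$.

Fix $y$. Let $Z$ be the set of $x\le y$ for which $\pi_ix\le y$ holds for no $i$. Then $u(x[i,y_i])<\lambda$ for all $x\in Z$ and all $i$.

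Since $n\le3$, any two points of $Z$ can be named $x,x'$ so that $x'_j\le x_j$ for all $j$ except possibly one index $i$. Then $x'\le x[i,y_i]$. Therefore
$$\mu(Z)^2\le2\sum_i\int_Zu(x[i,y_i])\,d\mu(x)\le6\lambda\,\mu(Z),$$
so $\mu(Z)\le6\lambda$.

(b) Let $\mathcal P$ be a Poisson process with finite intensity $\rho=\lambda^{-1}\sum_i(\pi_i)_*\mu$. By (a), $I\rho\ge1$ on $\{u\ge7\lambda\}$, and $I\rho\le3\lambda^{-1}u\,1_{\{u\ge\lambda\}}$ everywhere. The probability that $\mathcal P$ meets $D(y)$ is $1-e^{-I\rho(y)}$. Finally,
$$\mathbb E\sum_{z\in\mathcal P}W(z)\le\int W\,d\rho=\int I\rho\,d\omega.\qquad∎$$

## 3. The plane: proof of Theorem 1

Restrict $\sigma$ to $D(k,k)$ and $\omega$ to $U(-k,-k)$. The restricted measures are finite, and their constants $\mathcal N$ and $B$ increase to the original ones as $k\to\infty$.

Restriction does not increase $\mathfrak T$, since an intersection of lower quadrants is a lower quadrant. It does not increase $V(x)$ for $x\in D(k,k)$, since $S(x)$ is unchanged and $S(t)$ does not increase. The same holds for $\mathfrak T^*$ and $V^*$.

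So, in proving the upper bounds for $\mathcal N$ and the bound $B\lesssim\mathcal N$, we may assume that both measures are finite and $0<\mathcal N<\infty$.

### 3.1. Extremal functions

Take a weakly convergent maximizing sequence of nonnegative unit vectors in $L^p(\sigma)$. Its images converge pointwise and boundedly, hence in $L^q(\omega)$. So the norm is attained at some $f\ge0$ with $\|f\|_{L^p(\sigma)}=1$. Put
$$\mu=f\sigma,\qquad u=I\mu,\qquad g=(u/\mathcal N)^{q-1},\qquad \nu=g\omega,\qquad v=I^*\nu.$$
Then $\|g\|_{L^{q'}(\omega)}=1$ and $\int fv\,d\sigma=\mathcal N\ge\|v\|_{L^{p'}(\sigma)}$. Equality in Hölder's inequality gives $f=(v/\mathcal N)^{p'-1}$ $\sigma$-a.e. We use this formula to define $f$ everywhere. Thus
$$u=\mathcal Ng^{q'-1},\qquad v=\mathcal Nf^{p-1},\tag{3}$$
with $f$ nonincreasing and $g$ nondecreasing.

Let $P$ be the probability measure $\mathcal N^{-1}\mu\times\nu$ on $\{(x,y):x\le y\}$. Its $y$-marginal is $\mathcal N^{-q}u^q\omega$.

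Let $\mathsf E$ be a Borel set of such pairs, $i\in\{1,2\}$ and $\varepsilon>0$. By Lemma 5 and Fubini's theorem, each of the inequalities
$$\mu\{x':(x',y)\in\mathsf E,\ x_i'\le x_i\}>\varepsilon u(y),\tag{4}$$
$$\nu\{y':(x,y')\in\mathsf E,\ y_i'\ge y_i\}>\varepsilon v(x)\tag{5}$$
holds for all $(x,y)\in\mathsf E$ outside a set of $P$-measure at most $\varepsilon$.

Define
$$\mathsf F_K=\{u(y)\le Kf(x)S(t)\},\qquad \mathsf G_K=\{v(x)\le Kg(y)W(t)\}.$$

**Lemma 7.** *Suppose $u(y)\le Ku(x)$ on $\mathsf E$ and $P(\mathsf E)\ge c>0$. Then $P(\mathsf E\cap\mathsf G_{K'})\ge c/2$, where $K'=2K^{q-1}/c$.*

*Proof.* Use (5) with $i=2$ and $\varepsilon=c/2$. Each $y'$ counted there lies in $U(t)$ and satisfies $u(y')\le Ku(x)\le Ku(y)$. Hence $\frac c2v(x)\le K^{q-1}g(y)W(t)$. ∎

**Lemma 8.** *There is $K=K(p,q)$ such that $P(\mathsf F_K)\ge1/8$ or $P(\mathsf G_K)\ge1/8$.*

*Proof.* Let $\mathsf R=\{v(y_1,x_2)>v(x)/4\}$. By (5), applied to all pairs with $i=1$, we have $P(\mathsf R)\ge3/4$. By (4), for $(x,y)$ in a set of $P$-measure at least $1/2$, the set
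$$X=\{x':(x',y)\in\mathsf R,\ x_1'\le x_1\}\subset D(t)$$
satisfies $\mu(X)>u(y)/4$.

If $x'\in X\setminus D(x)$, then $x_2'>x_2$, so $x\le(y_1,x_2')$. It follows that
$$v(x')<4v(y_1,x_2')\le4v(x),$$
and thus $f(x')\le4^{p'-1}f(x)$. Consequently
$$\tfrac14u(y)\le u(x)+4^{p'-1}f(x)S(t)$$
on a set of $P$-measure at least $1/2$. So either $P(\mathsf F_K)\ge1/4$ with $K=8\cdot4^{p'-1}$, or $P\{u(y)\le8u(x)\}\ge1/4$. In the second case apply Lemma 7. ∎

Consider the reflection $(z_1,z_2)\mapsto(-z_2,-z_1)$ together with the exchange $(\sigma,\omega,p,q)\mapsto(\omega,\sigma,q',p')$. It respects the definition of $t$ and preserves $\mathcal N$ and $B$. It interchanges $\mathsf F_K$ with $\mathsf G_K$, $\mathfrak T$ with $\mathfrak T^*$, and $V$ with $V^*$. We may therefore assume
$$P(\mathsf F_K)\ge1/8.\tag{6}$$

### 3.2. Sufficiency of sequential testing

For $k\in\mathbb Z$, apply the order-reversed Lemma 6(b) to $\nu$ with $\lambda=2^k$, obtaining random sets $\mathcal P_k$. Put
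$$a_k=(2^k/\mathcal N)^{p'-1},\qquad \Psi=\sup_k\sup_{z\in\mathcal P_k}a_kI(1_{D(z)}\sigma).$$
Then
$$\mathbb E\sum_k\sum_{z\in\mathcal P_k}a_k^pS(z)\le3\mathcal N^{-p'}\sum_k2^{k(p'-1)}\int_{\{v\ge2^k\}}v\,d\sigma\lesssim\mathcal N^{-p'}\int v^{p'}d\sigma=1.$$
Since $q\le p$, (1) and Jensen's inequality give $\mathbb E\|\Psi\|^q_{L^q(\omega)}\lesssim\mathfrak T^q$.

Suppose $t\le y$ and $7\cdot2^k\le v(t)<14\cdot2^k$. With probability at least $1/2$, some $z\in\mathcal P_k$ satisfies $z\ge t$, and then $\Psi(y)\ge a_kS(t)$. Hence
$$(f(t)S(t))^q\lesssim\mathbb E\,\Psi(y)^q\qquad\text{whenever }t\le y.$$

By (5), applied to all pairs with $i=2$, we have $v(t)>v(x)/16$ outside a set of $P$-measure at most $1/16$. By (6), it follows that $u(y)\lesssim f(t)S(t)$ on a set of $P$-measure at least $1/16$. On that set $u(y)^q\lesssim\mathbb E\,\Psi(y)^q$. The formula for the $y$-marginal of $P$ now gives
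$$\frac{\mathcal N^q}{16}\lesssim\int\mathbb E\,\Psi^q\,d\omega\lesssim\mathfrak T^q.$$

### 3.3. The upper bound in (2)

Let $q<p$. By (6), one of the sets
$$\mathsf E_1=\mathsf F_K\cap\{S(t)\ge2S(x)\},\qquad \mathsf E_2=\mathsf F_K\cap\{S(t)<2S(x)\}$$
has $P$-measure at least $1/16$.

Suppose it is $\mathsf E_1$. There $g(y)\lesssim(f(x)S(t)/\mathcal N)^{q-1}$, so
$$\frac{\mathcal N}{16}\le\iint_{\mathsf E_1}f(x)g(y)\,d\sigma\,d\omega\lesssim\mathcal N^{1-q}\int f^qV\,d\sigma\le\mathcal N^{1-q}\|V\|_{L^{r/q}(\sigma)}.$$

Suppose it is $\mathsf E_2$. There $u(y)\le2Kf(x)S(x)\le2Ku(x)$, because $f$ is nonincreasing. By Lemma 7 and (3), on a set of $P$-measure at least $1/32$ we have both
$$\mathcal Ng(y)^{q'-1}\lesssim f(x)S(t)\qquad\text{and}\qquad \mathcal Nf(x)^{p-1}\lesssim g(y)W(t).$$
Raise these to the powers $r/q'$ and $r/p$ and multiply. We have $f(x)g(y)>0$ $P$-a.e., and
$$\frac rq-\frac rp=\frac r{p'}-\frac r{q'}=1,\qquad\frac r{q'}+\frac rp=r-1.\tag{7}$$
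The result is $\mathcal N^{r-1}f(x)g(y)\lesssim S(t)^{r/q'}W(t)^{r/p}$. Integrating over that set against $\sigma\times\omega$ gives $\mathcal N^r\lesssim B^r$.

### 3.4. The lower bound in (2)

**The term $B$.** For weights this bound is in [SU1]; we give a proof for measures. The measures are finite, so $B<\infty$. Let $b(x,y)=S(t)^{r/q'}W(t)^{r/p}$, and define $f_0,g_0\ge0$ by
$$f_0(x)^p=\int_{U(x)}b(x,y')\,d\omega(y'),\qquad g_0(y)^{q'}=\int_{D(y)}b(x',y)\,d\sigma(x').$$
Fix $x\le y$ and restrict these integrals to $U(t)$ and $D(t)$. Monotonicity, Lemma 5 and (7) give
$$f_0(x)^p\ge S(t)^{r/q'}\int_{U(t)}W(x_1,y_2')^{r/p}d\omega(y')\gtrsim b(x,y)W(t),$$
$$g_0(y)^{q'}\ge W(t)^{r/p}\int_{D(t)}S(x_1',y_2)^{r/q'}d\sigma(x')\gtrsim b(x,y)S(t).$$
Hence $f_0(x)g_0(y)\gtrsim b^{1/p+1/q'+1/r}=b$. Therefore
$$B^r\lesssim\mathcal N\|f_0\|_{L^p(\sigma)}\|g_0\|_{L^{q'}(\omega)}=\mathcal NB^{r-1}.$$

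**The potentials.** Here the measures need not be finite. The maximal operator over quadrants is unbounded for general $\sigma$, but the following substitute is bounded. For $h\ge0$ put
$$Mh(z)=\sup_{s\ge z_1}\frac1{S(s,z_2)}\int_{[z_1,s]\times(-\infty,z_2]}h\,d\sigma.$$

**Lemma 9.** *$M$ is bounded on $L^a(\sigma)$ for $1<a\le\infty$, with a bound depending only on $a$.*

*Proof.* By right continuity, rational $s>z_1$ suffice in the supremum, so $Mh$ is Borel. The $L^\infty$ bound is clear. By interpolation and inner regularity, it suffices to prove $\lambda\sigma(Z)\le\|h\|_{L^1(\sigma)}$ for compact $Z\subset\{Mh>\lambda\}$.

Put
$$F(s)=\sigma(Z\cap\{z_1<s\}),\qquad H(s)=\int_{\{z_1<s\}}h\,d\sigma,$$
and let $s_*=\sup\{s:\lambda F(s)\le H(s)\}\in(-\infty,\infty]$. By left continuity, $\lambda F(s_*)\le H(s_*)$. It remains to show that $Z'=Z\cap\{z_1\ge s_*\}$ is empty.

If not, choose $z\in Z'$ with the largest second coordinate. Since $Mh(z)>\lambda$ and $S$ is right continuous, there is $s>z_1$ with
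$$\int_{[z_1,s)\times(-\infty,z_2]}h\,d\sigma>\lambda S(s,z_2).$$
Then
$$\lambda(F(s)-F(s_*))\le\lambda S(s,z_2)<H(s)-H(s_*),$$
contradicting the definition of $s_*$. ∎

Let $h\ge0$ with $\|h\|_{L^{p/q}(\sigma)}=1$, and put $\psi=(Mh)^{1/q}$. Then $\|\psi\|_{L^p(\sigma)}\lesssim1$. Fix $y$, write $\phi(s)=S(s,y_2)$, and set
$$G_k=\{x\le y:\ \phi(x_1)\ge2S(x),\ \ 2^k<\phi(x_1)\le2^{k+1}\},$$
$$H_k=\{z\le y:\ 2^{k-2}<\phi(z_1)\le2^{k+1}\}.$$
Write $z\prec x$ if $z_1\le x_1$ and $z_2>x_2$.

For $x\in G_k$, the set $\{z\le y:z\prec x\}$ has measure $\phi(x_1)-S(x)\ge2^{k-1}$. By Lemma 5, its points with $\phi(z_1)\le2^{k-2}$ have measure at most $2^{k-2}$. Thus
$$\sigma\{z\in H_k:z\prec x\}\ge2^{k-2}.$$

For $z\in H_k$, the set $\{x\in G_k:z\prec x\}$ lies in an increasing union of sets $[z_1,s]\times(-\infty,z_2]$ with $S(s,z_2)\le\phi(s)\le2^{k+1}$. Thus
$$\int_{\{x\in G_k:\,z\prec x\}}h\,d\sigma\le2^{k+1}\psi(z)^q.$$

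Minkowski's integral inequality in $L^q(G_k,h\sigma)$ now gives
$$2^{k-2}\Big(\int_{G_k}h\,d\sigma\Big)^{1/q}\le2^{(k+1)/q}\int_{H_k}\psi\,d\sigma.$$
Each point lies in at most three of the sets $H_k$, so
$$\sum_k\int_{G_k}\phi(x_1)^{q-1}h(x)\,d\sigma(x)\le8^q\sum_k\Big(\int_{H_k}\psi\,d\sigma\Big)^q\le24^q\,I(\psi\sigma)(y)^q.$$
Integrating against $d\omega(y)$ yields $\int Vh\,d\sigma\lesssim\mathcal N^q$. By duality, $\|V\|_{L^{r/q}(\sigma)}\lesssim\mathcal N^q$. The bound for $V^*$ follows by symmetry.

### 3.5. No term can be omitted

If $\sigma=\omega$ is a point mass, both potential terms vanish. So $B$ is needed.

Next, let $\sigma$ be the image of Lebesgue measure on $[0,1]$ under $s\mapsto(s,-s)$. For each dyadic interval $J\subset[0,1]$ in the first $m$ generations, let $\omega$ have mass $|J|^{1-q}$ at $y_J=(\sup J,-\inf J)$. (A related antidiagonal example for $p=q$ appears in [W].) Since $S(y_J)=|J|$, testing on $f=1$ gives $\mathcal N\ge m^{1/q}$.

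For $x=(s,-s)\le y_J$, put $\ell=s-\inf J$. Then $S(t)=\ell$ and $W(t)\lesssim\ell^{1-q}$. Therefore
$$B^r\lesssim\sum_J|J|^{1-q}\int_0^{|J|}\ell^{q-1}d\ell\lesssim m,\qquad V^*(y_J)\lesssim\int_0^{|J|}\ell^{-\frac{q-1}{p-1}}d\ell\approx|J|^{qp'/r}.$$
The first and third terms of (2) are thus $O(m^{1/r})=o(m^{1/q})$. So $V$ is needed, and by symmetry so is $V^*$. This completes the proof of Theorem 1. ∎

The bound $\mathcal N\lesssim B$ also fails for weights. Convolve the last pair with probability densities supported in $[0,\varepsilon]^2$ and $[-\varepsilon,0]^2$, respectively. This does not increase $S$ or $W$. By upper semicontinuity, $\limsup_{\varepsilon\to0}B_\varepsilon\le B$. By continuity of $S$, $\liminf_{\varepsilon\to0}\mathcal N_\varepsilon\ge m^{1/q}$.

## 4. Three variables: proof of Theorem 2

In the plane, Lemma 8 forces one of the two extremal functions to behave like a constant on a substantial part of the relevant quadrants. In three variables, both can be spread over many scales. We first show that this defeats testing.

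**Lemma 10.** *Let $q\le p$. Let $\mu,\nu$ be nonzero finite measures such that $u=I\mu$ is bounded away from zero $\nu$-a.e. and $v=I^*\nu$ is bounded away from zero $\mu$-a.e. Suppose that for all $k\in\mathbb Z$, $\nu$-a.e. $y$ and $\mu$-a.e. $x$,*
$$\begin{aligned}\mu\big(D(y)\cap\{2^k\le v<2^{k+1}\}\big)&\le\delta u(y),\\ \nu\big(U(x)\cap\{2^k\le u<2^{k+1}\}\big)&\le\delta v(x).\end{aligned}\tag{8}$$
*Then $\sigma=v^{1-p'}\mu$ and $\omega=u^{1-q}\nu$ satisfy $0<\mathcal N<\infty$ and*
$$\mathfrak S\lesssim\delta^{1/p'}\mathcal N,\qquad\mathfrak S^*\lesssim\delta^{1/q}\mathcal N.$$

*Proof.* Both measures are finite, so $\mathcal N<\infty$. Let $\mathcal E=\int u\,d\nu=\int v\,d\mu$. Testing on $f=v^{p'-1}$ gives $\mathcal N\ge\mathcal E^{1/q-1/p}=\mathcal E^{1/r}$.

For a Borel set $E$, put
$$h_E=I(1_E\sigma),\qquad X(y)=\int_{E\cap D(y)}v^{-p'}d\mu.$$
Split the integral defining $h_E(y)$ according to whether $v\ge\tau$. By (8), for $\nu$-a.e. $y$ and every $\tau>0$,
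$$h_E(y)\lesssim\delta u(y)\tau^{1-p'}+\tau X(y).$$
Optimizing in $\tau$ gives $h_E^p\lesssim(\delta u)^{p-1}X$. By Fubini's theorem,
$$\int(h_E/u)^p\,u\,d\nu\lesssim\delta^{p-1}\int X\,d\nu=\delta^{p-1}\sigma(E).$$
The measure $u\nu$ has total mass $\mathcal E$. Hence Hölder's inequality gives
$$\Big\|\sup_ja_jh_{E_j}\Big\|_{L^q(\omega)}=\Big\|\sup_j\frac{a_jh_{E_j}}u\Big\|_{L^q(u\nu)}\lesssim\mathcal E^{1/r}\delta^{1/p'}\Big(\sum_ja_j^p\sigma(E_j)\Big)^{1/p}.$$
This is the bound for $\mathfrak S$. The bound for $\mathfrak S^*$ is symmetric. ∎

**The configuration.** Fix $m\ge1$ and put $L=4^m$. A dyadic interval $J\subset[0,1)$ has generation $\gamma(J)=-\log_2|J|$. For each integer $a$ with $m\le a<2m$, partition $\{0,\dots,L-1\}$ into *blocks* of $2^a$ consecutive integers. Define two measures on $\mathbb R^3$.

- For each $J$ with $\gamma(J)<L$, the measure $\nu$ has mass $1$ at
$$y_J=(-\inf J,\ \sup J,\ \gamma(J)).$$
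- For each block $Q$, of any of the $m$ sizes, and each dyadic $J'$ of generation $\max Q$, the measure $\mu$ has mass $|J'|$ at
$$x_{Q,J'}=(-\inf J',\ \sup J',\ \min Q).$$

The inclusion $J'\subset J$ forces $\gamma(J)\le\max Q$. Therefore
$$x_{Q,J'}\le y_J\iff J'\subset J\ \text{ and }\ \gamma(J)\in Q.$$

The point $x_{Q,J'}$ lies below exactly one $y_J$ of each generation in $Q$, so $v(x_{Q,J'})=\#Q$. Given $J$ and $a$, exactly one block of size $2^a$ contains $\gamma(J)$, and its points below $y_J$ have total mass $|J|$. So $u(y_J)=m|J|$.

Thus, in $D(y_J)$, each of the $m$ values $v=2^a$ carries the fraction $1/m$ of the $\mu$-mass. In $U(x_{Q,J'})$ there are $\#Q\ge m$ unit masses, and $u$ takes the values $m2^{-\gamma}$, $\gamma\in Q$, once each. Hence (8) holds with $\delta=1/m$.

**Passing to weights.** Append $n-3$ zero coordinates. Put $\eta=2^{-L-2}$. Spread each mass at $x$ uniformly over $x-[0,\eta]^n$, and each mass at $y$ uniformly over $y+[0,\eta]^n$. The original coordinates are multiples of $2^{-L}$, so the relation $x\le y$ is unchanged and (8) persists.

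Apply Lemma 10 with $m$ large and multiply $\omega$ by a constant. For each $j\ge1$ we obtain absolutely continuous $\sigma_j,\omega_j$ with
$$\mathfrak S+\mathfrak S^*\le2^{-j},\qquad \mathcal N\ge j.$$
After a dilation and a translation, both are supported in $(2j,-2j,0,\dots,0)+[0,1]^n$. Points in different cubes of this family are incomparable, and each orthant meets only finitely many of the cubes.

Let $\sigma=\sum\sigma_j$ and $\omega=\sum\omega_j$. Then $S$ and $W$ are finite, and $\mathcal N=\infty$. By the form (1) of their definition, $\mathfrak S$ and $\mathfrak S^*$ are countably subadditive in each measure. They vanish for $(\sigma_i,\omega_j)$ when $i\ne j$. So $\mathfrak S+\mathfrak S^*\le1$.

Finally, for a unit lattice cube $R$ with lower corner $z_R$, the pair $(c1_R\,dx,\omega)$ has norm at most $c^{1/p'}W(z_R)^{1/q}$. So we can add $\sum_Rc_R1_R\,dx$ to $\sigma$, with sufficiently small summable $c_R>0$, and keep $\mathfrak S+\mathfrak S^*$ finite. Then do the same for $\omega$. Both densities are now positive, and $\mathcal N$ is still infinite. ∎

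## 5. Weak type: proof of Theorem 3

For any Borel set $F$ of finite measure and any $u\ge0$, we have $\int_Fu\,d\omega\le q'\|u\|_{L^{q,\infty}(\omega)}\,\omega(F)^{1/q'}$. By duality,
$$\|I^*(1_F\omega)\|_{L^{p'}(\sigma)}\le q'\mathcal N_w\,\omega(F)^{1/q'}.\tag{9}$$
Taking $F=\bigcup U_j$ gives $\mathfrak T_w^*\le q'\mathcal N_w$ in every dimension.

**Sufficiency for $n\le3$.** By monotone convergence, it suffices to treat bounded, compactly supported $f\ge0$ with $\|f\|_{L^p(\sigma)}=1$. Put $\mu=f\sigma$ and $u=I\mu$. Then $u$ is bounded and vanishes outside an upper orthant, so $\Theta=\|u\|_{L^{q,\infty}(\omega)}$ is finite.

Fix $\lambda>0$. Take the maps $\pi_i$ from Lemma 6(a) at level $7\lambda$, and the set $\mathcal P$ from Lemma 6(b) at level $\lambda$. Put
$$\Phi=\sup_{z\in\mathcal P}I^*(1_{U(z)}\omega).$$
Wherever $\pi_ix$ is defined, $u(\pi_ix)\ge7\lambda$. So with probability at least $1/2$, some $z\in\mathcal P$ satisfies $z\le\pi_ix$. In that event $U(\pi_ix)\subset U(z)\cap U(x)$. Hence $W(\pi_ix)\le2\,\mathbb E\Phi(x)$.

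Integrating Lemma 6(a) over $\{u\ge43\lambda\}$, and then using Hölder's and Jensen's inequalities, we get
$$\begin{aligned}\lambda\,\omega\{u\ge43\lambda\}&\le\sum_i\int W(\pi_ix)\,d\mu(x)\le6\,\mathbb E\|\Phi\|_{L^{p'}(\sigma)}\\&\le6\,\mathfrak T_w^*\Big(\frac3\lambda\int_{\{u\ge\lambda\}}u\,d\omega\Big)^{1/q'}\lesssim\mathfrak T_w^*\,(\Theta/\lambda)^{q-1}.\end{aligned}$$
Multiply by $\lambda^{q-1}$ and take the supremum over $\lambda$. This gives $\Theta^q\lesssim\mathfrak T^*_w\Theta^{q-1}$, as required.

**Failure for $n\ge4$ and $q\le p$.** We use Carleson's example [C]. For every $\varepsilon>0$ there is a finite family $\mathcal R$ of dyadic rectangles in $[0,1]^2$ such that
$$\sum_{R\in\mathcal R}|R|=1,\qquad\Big|\bigcup_{R\in\mathcal R}R\Big|<\varepsilon,\qquad\sum_{R\in\mathcal R,\ R\subset R_0}|R|\le C|R_0|$$
for all axis-parallel rectangles $R_0$, where $C$ is absolute.

Let $\omega$ be the image of Lebesgue measure on $[0,1]^2$ under $s\mapsto(s_1,-s_1,s_2,-s_2)$. For $R\in\mathcal R$ with closure $[a_1,b_1]\times[a_2,b_2]$, let $\sigma$ have mass $|R|^{1-p'}$ at $(a_1,-b_1,a_2,-b_2)$. Append zero coordinates if $n>4$. For $F\subset[0,1]^2$, identified with its image,
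$$\|I^*(1_F\omega)\|^{p'}_{L^{p'}(\sigma)}=\sum_R|R|\Big(\frac{|R\cap F|}{|R|}\Big)^{p'}\le1.\tag{10}$$
Taking $F=\bigcup R$ in (9) gives $\mathcal N_w\gtrsim\varepsilon^{-1/q'}$.

An upper orthant corresponds to a rectangle $F=R_0$. Consider those $R$ whose two sides overlap the corresponding sides of $R_0$ in fractions comparable to $2^{-i}$ and $2^{-j}$ of their own lengths. They all lie in one rectangle of area $\lesssim2^{i+j}|R_0|$. So the sum in (10) is
$$\lesssim\sum_{i,j\ge0}2^{(i+j)(1-p')}|R_0|\lesssim|R_0|.$$
Since $p'\le q'$, it follows that
$$\Big\|\sup_jI^*(1_{U_j}\omega)\Big\|^{p'}_{L^{p'}(\sigma)}\lesssim\min\Big(1,\sum_j\omega(U_j)\Big)\le\Big(\sum_j\omega(U_j)\Big)^{p'/q'}.$$
Thus $\mathfrak T_w^*\lesssim1$, while $\mathcal N_w$ is arbitrarily large. ∎

## 6. The case $p<q$: proof of Theorem 4

Testing on $1_{D(z)}$ gives $A\le\mathcal N$. For the converse we apply the bisection argument of [CK] one coordinate at a time. For $0\le d\le n$ let
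$$\Gamma_d(z)=\{(x,y):\ x\le y,\ \text{ and }x_i\le z_i\le y_i\text{ for all }i>d\}.$$
We prove by induction on $d$ that, for all $z$ and all $f,g\ge0$,
$$\iint_{\Gamma_d(z)}f(x)g(y)\,d\sigma(x)\,d\omega(y)\le C^dA\,\|f\|_{L^p(\sigma)}\|g\|_{L^{q'}(\omega)}.$$
The case $d=0$ is Hölder's inequality, and the case $d=n$ is the theorem.

For the inductive step, normalize both norms to $1$. Let $\rho$ be the image of $f^p\sigma+g^{q'}\omega$ under the $d$th coordinate. Starting from $\mathbb R$, split each open interval $J$ at a median $c_J$ of $\rho|_J$ into two open intervals. Generation $k$ consists of $2^k$ intervals, each with $\rho(J)\le2^{1-k}$.

If $x_d\le y_d$ both lie in $J$, then either $x_d\le c_J\le y_d$, or both lie in the same child of $J$. The pairs that stay together in every generation form a $\rho\times\rho$-null set and contribute nothing. For each $J$, apply the inductive hypothesis with $z_d=c_J$ to $f1_{\{x_d\in J\}}$ and $g1_{\{y_d\in J\}}$. The integral is at most
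$$C^{d-1}A\sum_{k\ge0}2^k\,2^{(1-k)(1/p+1/q')}.$$
The series converges because $p<q$, and we take $C$ to be its sum. ∎
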